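\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}
\theoremstyle{plain}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{Qst}[subsection]{Question}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Ql}{\bar{\mathbb Q}_l}
\newcommand{\bd}{\mathbf d}
\newcommand{\tF}{\tilde{\mathcal F}}

\title[Affine canonical basis elements]{Trace filtrations and affine canonical basis elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Lusztig and Li--Lin which lists the
simple perverse sheaves in the canonical basis of an affine quiver with any
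orientation. It rests on one construction: the submodule of a module $M$
generated by its inverse Auslander--Reiten translate.
\end{abstract}

\maketitle

\section{Introduction}

Let $Q$ be a quiver without loops, and let $\mathbf U^-$ be the negative part
of the quantized enveloping algebra of its underlying graph. Lusztig \cite{L1}
realized the canonical basis of $\mathbf U^-$ as a set $\mathcal B_Q$ of simple
perverse sheaves on the representation spaces of $Q$. These sheaves are defined
as the summands of certain direct images from varieties of flags. The
definition does not say which summands occur.

\begin{Qst}
Which supports and which local systems appear in $\mathcal B_Q$?
\end{Qst}

For an affine quiver without oriented cycles, the answer is a list indexed by
pairs consisting of an aperiodic module and a partition (Theorem~\ref{main}).
For a cyclic quiver, the index is an aperiodic module alone
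(Theorem~\ref{cyclic}). Lusztig \cite{L2} proved this for cyclic quivers and
for McKay orientations, Li \cite{Li} for type $\tilde A$, and Li and Lin
\cite{LL} in general. Nakajima \cite{N} outlined a reduction to the McKay case
by reflection functors. See \cite[Lecture 2]{S} for an exposition and
\cite{H,XXZ,SZ,WX} for later work that uses the theorem.

The difficult part of \cite{LL} concerns the inhomogeneous tubes. There
Lusztig's theorem for cyclic quivers is transported to $Q$ by a Hall functor,
which has to be made into a morphism of varieties and shown to induce an
equivalence of equivariant derived categories. The resulting sheaves are then
multiplied with those of the other components. Completeness of the list is
deduced from the classification of the components of the nilpotent variety
\cite{L2,R3}.

The purpose of this paper is to give a proof without any of these steps. For a
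module $M$, let $\tr M$ be the sum of the images of all maps $\tau^-M\to M$,
where $\tau^-$ is the inverse Auslander--Reiten translation. Three short lemmas
show that, for $M$ aperiodic, the chain
\[
M\supset \tr M\supset \tr^2M\supset\cdots
\]
reaches zero, and that the variety of stable flags of this type has the same
dimension as the orbit of $M$. It therefore maps onto the orbit closure, and
bijectively over the orbit. The argument treats preprojective, regular and
preinjective summands together, and it proves the cyclic case instead of
assuming it. Each sheaf of the list is then visible in the generic fibre of a
single flag map, and a generating function shows that there are no others.
Besides standard representation theory of affine quivers, we use the
decomposition theorem and Lusztig's general theorem that $\mathcal B_Q$ is a
basis of $\mathbf U^-$.

Several ingredients are borrowed. Reineke \cite{Re} resolved the orbit closures
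of Dynkin quivers by flag varieties and applied this to canonical bases; see
also \cite{H} for finite type and cyclic quivers. The closest precedents for
Proposition~\ref{resolution} are the distinguished words for cyclic quivers
\cite{R2,DD,DDX}, which come from an algorithm on multisegments, and the
monomials built from them, component by component, in \cite{LXZ,XXZ}. The way
the homogeneous modules are inserted in Section~\ref{proofprop} follows
\cite{L2,LL}, and the comparison with root multiplicities is a standard device.
The new ingredient is the filtration by $\tr^kM$, with
Lemmas~\ref{formula}--\ref{proper}, which we have not found in the literature.

\section{Representation theory of affine quivers}

We collect standard facts from \cite{ARS,CB,DR,R1}.

\subsection{Preliminaries}
Let $K$ be an algebraically closed field. Let $Q=(I,\Omega,h,t)$ be a quiver
with underlying graph $\tilde A_n$ $(n\ge1)$, $\tilde D_n$, $\tilde E_6$,
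$\tilde E_7$ or $\tilde E_8$. An arrow $\omega$ goes from $t(\omega)$ to
$h(\omega)$. Either $Q$ has no oriented cycle, and we call it \emph{noncyclic},
or it is the cyclic quiver $\mathrm C_p$ with $p=|I|\ge 2$. Let $\delta$ be the
minimal positive imaginary root.

A \emph{module} is a finite dimensional nilpotent representation of $Q$ over
$K$. Nilpotency is automatic when $Q$ is noncyclic. The dimension vector of $M$
is $|M|\in\mathbb N[I]$. The Euler form
$\langle\alpha,\beta\rangle=\sum_i\alpha_i\beta_i-
\sum_\omega\alpha_{t(\omega)}\beta_{h(\omega)}$ satisfies
\[
\langle|M|,|N|\rangle=\dim\Hom(M,N)-\dim\Ext^1(M,N).
\]

For an $I$-graded space $V$, the group $G_V=\prod_i\mathrm{GL}(V_i)$ acts on
$E_V=\bigoplus_\omega\Hom(V_{t(\omega)},V_{h(\omega)})$. A module $M$ with
$|M|=|V|$ determines an orbit $O_M$ of dimension $\dim G_V-\dim\End M$. The
stabilizer $\Aut M$ is open in $\End M$, hence connected.

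\subsection{The Auslander--Reiten translation}
The translations $\tau$ and $\tau^-$ are additive functors on modules. They
induce inverse bijections between nonprojective and noninjective
indecomposables; $\tau$ kills the projectives and $\tau^-$ the injectives. We
write $\tau^{-n}=(\tau^-)^n$, and $D$ for the $K$-dual.
\begin{enumerate}
\item[(1)] There are isomorphisms, natural in $M$ and $N$,
\[
\Hom(\tau^-N,M)\simeq D\Ext^1(M,N)\simeq\Hom(N,\tau M).
\]
Thus $\tau^-$ is left adjoint to $\tau$ and preserves surjections.
\item[(2)] For each noninjective indecomposable $Y$ there is a nonsplit exact
sequence $0\to Y\to Z\to\tau^-Y\to0$ with the following properties. Every map
from $Y$ that is not a split injection extends to $Z$. Every map to $\tau^-Y$
that is not a split surjection lifts to $Z$.
\end{enumerate}
The Coxeter functor used in \cite{LL} is $\tau$, up to changing the sign of all
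arrows.

\subsection{Indecomposable modules}\label{indec}
An indecomposable $Y$ is \emph{preprojective} if $\tau^nY=0$ for large $n$,
\emph{preinjective} if $\tau^{-n}Y=0$ for large $n$, and \emph{regular}
otherwise. The same words apply to direct sums. For $\mathrm C_p$ every module
is regular.
\begin{enumerate}
\item[(3)] The regular modules are closed under kernels, images and cokernels.
They form an abelian category on which $\tau$ is an autoequivalence with
inverse $\tau^-$. Length in this category is called regular length. The regular
submodules of a regular indecomposable form a chain.
\item[(4)] The regular indecomposables are partitioned into tubes. In a tube
$T$, the modules of regular length $r\geq 1$ form one $\tau$-orbit. Its size is
the period $p_T$ of $T$, and its dimension vectors add up to $r\delta$.
\item[(5)] For indecomposables $Y,Y'$ we have $\Ext^1(Y,Y')=0=\Hom(Y',Y)$ if
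$Y$ is preprojective and $Y'$ is not, if $Y'$ is preinjective and $Y$ is not,
or if $Y$ and $Y'$ lie in different tubes.
\item[(6)] Each positive real root is the dimension vector of exactly one
indecomposable. The remaining indecomposables are regular, with dimension
vector $r\delta$ for some $r\ge1$. For each $r$, a tube $T$ contains $p_T$ of
them.
\item[(7)] If $Q$ is noncyclic, there are infinitely many tubes and
$\sum_T(p_T-1)=|I|-2$. The quiver $\mathrm C_p$ has a single tube, of period
$p$.
\end{enumerate}
A tube of period one, and any module in it, is called \emph{homogeneous}.

Let $Q$ be noncyclic and $|W|=\delta$. The homogeneous regular simples are the
modules of dimension vector $\delta$ which are stable for the defect. So by
\cite{K} they form an open subset $E_W^s$ of $E_W$, which has a
quasi-projective geometric quotient $c:E^s_W\to H$. We write $R_u$ for the
module corresponding to $u\in H$. Different points of $H$ give different tubes.

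\subsection{Aperiodic modules}
A module $A$ is \emph{aperiodic} if there is no regular indecomposable $Y$ such
that $\tau^nY$ is a direct summand of $A$ for every $n\in\mathbb Z$. In
particular $A$ has no homogeneous summand. It may have preprojective and
preinjective summands.

Let $\nu\in\mathbb N[I]$. If $Q$ is cyclic, let $\Delta_\nu$ be the set of
isomorphism classes of aperiodic modules of dimension vector $\nu$. If $Q$ is
noncyclic, let $\Delta_\nu$ be the set of pairs $(A,\lambda)$, where $A$ is an
aperiodic module up to isomorphism, $\lambda$ is a partition of some $q\ge0$,
and $|A|+q\delta=\nu$. This is the index set of \cite{LL}, where $A$ is
recorded by its multiplicity function $\sigma$.

\begin{lem}\label{count}
With $\alpha$ running over the positive real roots,
\[
\sum_\nu|\Delta_\nu|\,e^\nu=\prod_\alpha(1-e^\alpha)^{-1}
\prod_{r\ge1}(1-e^{r\delta})^{-(|I|-1)}.
\]
\end{lem}

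\begin{proof}
Let $T$ run over the inhomogeneous tubes. By (6), the modules without
homogeneous summands have generating series
\[
\prod_\alpha(1-e^\alpha)^{-1}\prod_{r,T}(1-e^{r\delta})^{-p_T}.
\]
Each of them is uniquely the direct sum of an aperiodic module and a number of
complete $\tau$-orbits. By (4), there is one such orbit for each pair $(r,T)$,
of total dimension vector $r\delta$. So the series of the aperiodic modules is
obtained by replacing $p_T$ with $p_T-1$. If $Q$ is cyclic, this is the claim,
by (7). Otherwise $\sum_T(p_T-1)=|I|-2$, and the partitions supply one more
factor $\prod_r(1-e^{r\delta})^{-1}$.
\end{proof}

\section{Trace filtrations and flag varieties}

\subsection{The trace filtration}
A module $N$ is \emph{generated by} $L$ if it is the sum of the images of the
maps $L\to N$. For any module $M$, put
\[
\tr M=\sum_{g:\,\tau^-M\to M}\operatorname{im}g\ \subseteq M.
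\]
This submodule is generated by $\tau^-M$, and
\begin{equation}\tag{$*$}
\text{if $\tau^-M$ generates $Z$, then every map $Z\to M$ has image in $\tr M$.}
\end{equation}

\begin{lem}\label{formula}
For every module $M$,
\[
\dim\End M=\dim\End(\tr M)+\langle|M/\tr M|,|M|\rangle .
\]
\end{lem}

\begin{proof}
Put $N=\tr M$ and consider the exact sequence
\begin{multline*}
0\to\Hom(M/N,M)\to\End M\to\Hom(N,M)\\
\to\Ext^1(M/N,M)\to\Ext^1(M,M).
\end{multline*}
By (1), the last arrow is dual to $\Hom(\tau^-M,M)\to\Hom(\tau^-M,M/N)$, which
is zero by the definition of $N$. By $(*)$, $\Hom(N,M)=\End N$. Now take the
alternating sum of dimensions.
\end{proof}

\begin{lem}\label{inherit}
If $M$ is aperiodic, then so is $\tr M$.
\end{lem}

\begin{proof}
Let $Y$ be a regular indecomposable such that $Y$ and $\tau^-Y$ are summands of
$\tr M$. It suffices to show that $Y$ is a summand of $M$. Suppose it is not,
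and let $0\to Y\to Z\to\tau^-Y\to0$ be the sequence in (2).

Since $\tau^-Y$ is not a summand of $\tau^-M$, every map $\tau^-M\to\tau^-Y$
lifts to $Z$. Both ends of the sequence are generated by $\tau^-M$, so $Z$ is
too. The inclusion $Y\subseteq\tr M\subseteq M$ is not split, so it extends to
a map $Z\to M$. By $(*)$, this map has image in $\tr M$. Composing it with the
projection $\tr M\to Y$ splits the sequence, a contradiction.
\end{proof}

\begin{lem}\label{proper}
If $M$ is aperiodic and nonzero, then $\tr M\ne M$.
\end{lem}

\begin{proof}
Suppose that $\tau^-M$ generates $M$. As $\tau^-$ preserves surjections,
$\tau^{-n}M$ generates $M$ for all $n\ge0$. Hence
$\Hom(M,\tau^nY)\simeq\Hom(\tau^{-n}M,Y)\ne0$ for each indecomposable summand
$Y$ of $M$, and no such $Y$ is preprojective. If $R$ is the regular part of
$M$, then $\tau^{-n}M=\tau^{-n}R$ for large $n$. In particular $R\ne0$.

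Let $Y$ be an indecomposable summand of $R$ of maximal regular length, and let
$n$ be large. Then $Y$ is a sum of images of modules $\tau^{-n}Y'$, with $Y'$
an indecomposable summand of $R$. These images form a chain by (3), so one of
the maps $\tau^{-n}Y'\to Y$ is surjective. By maximality it is an isomorphism.
Thus $\tau^nY$ is a summand of $M$ for all large $n$, and hence for all $n$ by
(4). This contradicts aperiodicity.
\end{proof}

By Lemmas~\ref{inherit} and~\ref{proper}, an aperiodic module $A$ has a finite
\emph{trace filtration}
\[
A=\tr^0A\supsetneq\tr^1A\supsetneq\cdots\supsetneq\tr^nA=0,
\qquad \tr^kA=\tr(\tr^{k-1}A).
\]
Put $\bd(A)=(d^1,\dots,d^n)$, where $d^k=|\tr^{k-1}A/\tr^kA|$. Applying
Lemma~\ref{formula} to each term gives
\begin{equation}\tag{8}
\dim\End A=\sum_{j\le k}\langle d^j,d^k\rangle .
\end{equation}

\subsection{Flag varieties}
Let $\bd=(d^1,\dots,d^n)$ be any sequence in $\mathbb N[I]$ with sum $|V|$. Let
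$\tF_\bd$ be the variety of pairs $(x,V^\bullet)$, where $x\in E_V$ and
$V=V^0\supseteq\cdots\supseteq V^n=0$ is a flag of $x$-stable graded subspaces
with $|V^{k-1}/V^k|=d^k$. The projection $\pi_\bd:\tF_\bd\to E_V$ is proper and
$G_V$-equivariant.

The graded flags of type $\bd$ form a product of partial flag varieties, of
dimension $\dim G_V-\sum_{j\le k}\sum_id^j_id^k_i$. Over it, $\tF_\bd$ is a
vector bundle of rank
$\sum_{j\le k}\sum_\omega d^j_{t(\omega)}d^k_{h(\omega)}$. So $\tF_\bd$ is
smooth and irreducible, and
\begin{equation}\tag{9}
\dim\tF_\bd=\dim G_V-\sum_{j\le k}\langle d^j,d^k\rangle .
\end{equation}

\begin{prop}\label{resolution}
Let $A$ be aperiodic and $\bd=\bd(A)$. Then the image of $\pi_\bd$ is
$\overline{O}_A$, and the fibre over each point of $O_A$ is a single point.
\end{prop}

\begin{proof}
By (8) and (9), $\dim\tF_\bd=\dim O_A$. The image of $\pi_\bd$ is closed and
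irreducible, and it contains $O_A$ because $A$ has a filtration of type $\bd$.
So it equals $\overline O_A$.

Every $G_V$-orbit in $\pi_\bd^{-1}(O_A)$ maps onto $O_A$, so it is dense in
$\tF_\bd$ for reasons of dimension. Hence there is only one such orbit. A fibre
over $O_A$ is then finite, and the connected group $\Aut A$ acts transitively
on it.
\end{proof}

\section{The canonical basis}

\subsection{Notation}
We use $\Ql$-sheaves, for a prime $l$ invertible in $K$. If $X$ is a smooth,
irreducible, locally closed subvariety of $E_V$ and $\mathscr L$ is an
irreducible local system on $X$, then $\IC(X,\mathscr L)$ denotes the
corresponding simple perverse sheaf on $E_V$. It does not change when $X$ is
replaced by a dense open subset. For a proper bijective morphism $f$ we have
$f_!\Ql=\Ql$, by proper base change.

\subsection{Lusztig's sheaves}
By the decomposition theorem \cite{BBD}, each $(\pi_\bd)_!\Ql$ is a direct sum
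of shifts of simple perverse sheaves. Call $\bd$ \emph{discrete} if no arrow
has both ends in the support of a single entry $d^k$. By definition,
$\mathcal B_V$ is the set of isomorphism classes of the simple perverse sheaves
that occur for some discrete $\bd$ with sum $|V|$. The set $\mathcal B_Q$ is
the union of the $\mathcal B_V$, with one $V$ for each dimension vector.

The following holds for every quiver without loops.

\begin{thm}[Lusztig \cite{L1,L3}]\label{lusztig}
If $|V|=\nu$, then $\mathcal B_V$ indexes a basis of the weight space
$\mathbf U^-_\nu$. Moreover,
\[
\sum_\nu\dim\mathbf U^-_\nu\,e^\nu=
\prod_{\beta>0}(1-e^\beta)^{-\operatorname{mult}\beta},
\]
where $\beta$ runs over the positive roots of the Kac--Moody algebra.
\end{thm}

In our case the real roots have multiplicity one, and the positive imaginary
roots are the $r\delta$, of multiplicity $|I|-1$ \cite[Corollary 7.4]{Kac}.
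Comparing with Lemma~\ref{count}, we get
\begin{equation}\tag{10}
|\mathcal B_V|=|\Delta_\nu|<\infty .
\end{equation}

\begin{lem}\label{summand}
Suppose that the support of each entry of $\bd$ contains no oriented cycle. Let
$X^0$ be a smooth dense open subset of the image of $\pi_\bd$, on which
$(\pi_\bd)_!\Ql$ is a local system. If $\mathscr L$ is an irreducible summand
of this local system, then $\IC(X^0,\mathscr L)\in\mathcal B_V$.
\end{lem}

\begin{proof}
For each entry $d$ of $\bd$, order its support $i_1,\dots,i_m$ so that all
arrows go from earlier to later vertices, and replace $d$ by
$(d_{i_1}i_1,\dots,d_{i_m}i_m)$. A representation of dimension vector $d$ has
exactly one graded flag of this type, and that flag is stable. So the
replacement changes neither $\tF_\bd$ nor $\pi_\bd$, and we may assume that
$\bd$ is discrete.

Then $(\pi_\bd)_!\Ql$ is a sum of shifts of elements of $\mathcal B_V$, all
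supported on the closure of $X^0$. Their restrictions to $X^0$ are simple or
zero, so one of them restricts to $\mathscr L[\dim X^0]$. This one is
$\IC(X^0,\mathscr L)$.
\end{proof}

\section{The elements of $\mathcal B_Q$}

Fix $V$ with $|V|=\nu$.

\subsection{Cyclic quivers}
Here Proposition~\ref{resolution} gives the answer at once.

\begin{thm}[{\cite[5.9]{L2}}]\label{cyclic}
For $Q=\mathrm C_p$, the assignment $A\mapsto\IC(O_A,\Ql)$ is a bijection
$\Delta_\nu\to\mathcal B_V$.
\end{thm}

\begin{proof}
Let $A\in\Delta_\nu$ and $\bd=\bd(A)$. By Proposition~\ref{resolution}, the
image of $\pi_\bd$ is $\overline O_A$, which consists of nilpotent elements. No
entry $d^k$ has full support. Otherwise there would be a non-nilpotent
representation of dimension vector $d^k$, and its direct sum with
representations of the other dimension vectors $d^j$ would lie in the image.

So Lemma~\ref{summand} applies with $X^0=O_A$, over which $\pi_\bd$ is
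bijective. It gives $\IC(O_A,\Ql)\in\mathcal B_V$. Different modules give
different supports, and (10) finishes the proof.
\end{proof}

\subsection{Noncyclic quivers}\label{noncyclic}
From now on $Q$ is noncyclic. Let $A$ be aperiodic, with $|A|+q\delta=\nu$. Let
$\tilde X\subseteq E_V\times H^q$ be the set of all $(x,u_1,\dots,u_q)$ such
that the $u_j$ are pairwise distinct and
\[
(V,x)\simeq A\oplus R_{u_1}\oplus\cdots\oplus R_{u_q}.
\]
Let $X=X(A,q)$ be its image under the first projection $\rho$. Both sets are
images of a nonempty open subset of $G_V\times(E_W^s)^q$, so they are
irreducible and constructible. The symmetric group $S_q$ acts freely on
$\tilde X$, and its orbits are the fibres of $\rho$.

Choose a smooth dense open subset $X^0$ of $\overline X$, contained in $X$ and
so small that $\tilde X^0=\rho^{-1}(X^0)$ is locally closed and finite over
$X^0$. Then $\tilde X^0\to\tilde X^0/S_q$ is a connected principal
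$S_q$-covering. The map $\tilde X^0/S_q\to X^0$ is finite and bijective, so it
identifies the local systems on the two varieties. Hence, on $X^0$,
\begin{equation}\tag{11}
\rho_!\Ql\simeq\bigoplus_{\lambda}\mathscr L_\lambda^{\oplus\dim\chi_\lambda}.
\end{equation}
Here $\lambda$ runs over the partitions of $q$, and $\mathscr L_\lambda$ is the
local system attached to the irreducible representation $\chi_\lambda$ of
$S_q$. The $\mathscr L_\lambda$ are irreducible and pairwise nonisomorphic. Put
\[
\IC(A,\lambda)=\IC(X^0,\mathscr L_\lambda).
\]
This does not depend on $X^0$. It is the sheaf $\IC(\sigma,\lambda)$ of
\cite{LL}, where the local system is taken on all of $X$. For $q=0$ it is
$\IC(O_A,\Ql)$.

\begin{prop}\label{member}
$\IC(A,\lambda)\in\mathcal B_V$ for every $(A,\lambda)\in\Delta_\nu$.
\end{prop}

We prove this in Section~\ref{proofprop}, and first deduce the main theorem.

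\begin{thm}[\cite{L2,LL}]\label{main}
For every noncyclic affine quiver, the assignment
$(A,\lambda)\mapsto\IC(A,\lambda)$ is a bijection $\Delta_\nu\to\mathcal B_V$.
\end{thm}

\begin{proof}
The sets $X(A,q)$ are pairwise disjoint by the Krull--Schmidt theorem, and each
contains a dense open subset of its closure. So the support of $\IC(A,\lambda)$
determines $A$ and $q$. The local system then determines $\lambda$. Thus the
map is injective, and it is bijective by (10).
\end{proof}

\subsection{Proof of Proposition~\ref{member}}\label{proofprop}
Write $A=A'\oplus A''$, where $A''$ is the preinjective part. Both summands are
aperiodic. Put
\[
\bd=\bigl(\bd(A'),\underbrace{\delta,\dots,\delta}_{q},\bd(A'')\bigr),
\qquad \pi=\pi_\bd .
\]
Take a point $(x,V^\bullet)$ of $\tF_\bd$, and merge the steps belonging to
$\bd(A')$ and those belonging to $\bd(A'')$. This gives a filtration
\[
(V,x)=N^0\supseteq N^1\supseteq\cdots\supseteq N^{q+2}=0,
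\qquad M_j=N^j/N^{j+1}.
\]
The modules $M_1,\dots,M_q$ have dimension vector $\delta$. The modules $M_0$
and $M_{q+1}$ carry stable flags of types $\bd(A')$ and $\bd(A'')$. Let
$U\subseteq\tF_\bd$ be the subset on which
\[
M_0\simeq A',\qquad M_j\simeq R_{u_j}\quad(1\le j\le q),\qquad
M_{q+1}\simeq A'',
\]
for some pairwise distinct $u_1,\dots,u_q\in H$.

\smallskip
(a) \emph{The set $U$ is open, and the $u_j$ are morphisms $U\to H$.}
After trivializing the tautological bundles locally on $\tF_\bd$, each $M_j$ is
given by a morphism to a representation space. By
Proposition~\ref{resolution}, the first of these takes values in
$\overline O_{A'}$ and the last in $\overline O_{A''}$. An orbit is open in its
closure, $E_W^s$ is open in $E_W$, and $u_j=c(M_j)$. This proves (a).

\smallskip
(b) \emph{The formula $f(x,V^\bullet)=(x,u_1,\dots,u_q)$ defines a bijection
$f:U\to\tilde X$.}
On $U$, fact (5) gives
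\[
\Ext^1(M_j,M_k)=0=\Hom(M_k,M_j)\qquad\text{for }j<k.
\]
The vanishing of $\Ext^1$ shows that $(V,x)\simeq\bigoplus_jM_j$, so $f$ takes
values in $\tilde X$. To find a preimage of a point of $\tilde X$, choose a
direct sum decomposition and use the trace filtrations of $A'$ and $A''$.

Suppose that two points of $U$, with filtrations $N^\bullet$ and
$N_1^\bullet$, have the same image. The vanishing of $\Hom$ gives
$\Hom(N^j,(V,x)/N_1^j)=0$. Hence $N^j\subseteq N_1^j$, and the two are equal by
dimension. The flags in $M_0$ and $M_{q+1}$ are unique by
Proposition~\ref{resolution}. So the two points coincide.

\smallskip
By (a) and (b), $U$ is open and dense in $\tF_\bd$, and $\pi|_U=\rho f$ maps it
onto $X$ with finite fibres. Therefore $\pi$ has image $\overline X$, and the
closed set $\pi(\tF_\bd\setminus U)$ has dimension less than
$\dim U=\dim\overline X$. Shrink $X^0$ so that it avoids this closed set.

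Now $\pi=\rho f$ over $X^0$. The bijective morphism
$f:\pi^{-1}(X^0)\to\tilde X^0$ is proper because $\pi$ is proper. Consequently
\[
\pi_!\Ql\simeq\rho_!f_!\Ql\simeq\rho_!\Ql\qquad\text{on }X^0 .
\]
By (11), every $\mathscr L_\lambda$ is a summand of this local system.
Lemma~\ref{summand} gives $\IC(A,\lambda)\in\mathcal B_V$. \qed

\section{Comments}

The trace filtration involves no choices, and it is easy to compute.

\begin{example}
Let $Q=\mathrm C_2$, with vertices $i$ and $j$. Write $Y_{i,r}$ for the
indecomposable of length $r$ with top at $i$, and similarly for $j$. The
functor $\tau^-$ exchanges $Y_{i,r}$ and $Y_{j,r}$. For
$A=Y_{i,3}\oplus Y_{j,2}$ we find
\[
\tr A\simeq Y_{j,2}^{\oplus2},\qquad \tr^2A\simeq Y_{i,1}^{\oplus2},\qquad
\tr^3A=0 .
\]
So $\bd(A)=(i,2j,2i)$, and both sides of (8) equal $5$.
\end{example}

Lemma~\ref{formula} and the proof of Proposition~\ref{resolution} do not use
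that $Q$ is affine. Thus, for any quiver without oriented cycles and any module
$M$ with $\tr^nM=0$ for some $n$, the sheaf $\IC(O_M,\Ql)$ belongs to
$\mathcal B_Q$. For a Dynkin quiver every module is preprojective, so the first
paragraph of the proof of Lemma~\ref{proper} shows that this condition always
holds. One recovers Lusztig's description of $\mathcal B_Q$ in finite type.

\begin{thebibliography}{XXZ}

\bibitem[ARS]{ARS} M. Auslander, I. Reiten and S. Smal\o,
\emph{Representation theory of Artin algebras}, Cambridge Univ. Press, 1995.

\bibitem[BBD]{BBD} A. Beilinson, J. Bernstein and P. Deligne,
\emph{Faisceaux pervers}, Ast\'erisque 100 (1982).

\bibitem[CB]{CB} W. Crawley-Boevey,
\emph{Lectures on representations of quivers}, Oxford, 1992.

\bibitem[DD]{DD} B. Deng and J. Du,
\emph{Monomial bases for quantum affine $\mathfrak{sl}_n$}, arXiv:math/0307257.

\bibitem[DDX]{DDX} B. Deng, J. Du and J. Xiao,
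\emph{Generic extensions and canonical bases for cyclic quivers},
Canad. J. Math. 59 (2007).

\bibitem[DR]{DR} V. Dlab and C. M. Ringel,
\emph{Indecomposable representations of graphs and algebras},
Mem. Amer. Math. Soc. 6 (1976), no. 173.

\bibitem[H]{H} L. Hennecart,
\emph{Microlocal characterization of Lusztig sheaves for affine quivers and
$g$-loops quivers}, arXiv:2006.12780.

\bibitem[Kac]{Kac} V. Kac,
\emph{Infinite dimensional Lie algebras}, 3rd ed., Cambridge Univ. Press, 1990.

\bibitem[K]{K} A. King,
\emph{Moduli of representations of finite dimensional algebras},
Quart. J. Math. Oxford 45 (1994), 515--530.

\bibitem[Li]{Li} Y. Li,
\emph{Affine quivers of type $\tilde A$ and canonical bases},
arXiv:math/0501175.

\bibitem[LL]{LL} Y. Li and Z. Lin,
\emph{AR-quiver approach to affine canonical basis elements},
arXiv:math/0610032.

\bibitem[LXZ]{LXZ} Z. Lin, J. Xiao and G. Zhang,
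\emph{Representations of tame quivers and affine canonical bases},
Publ. Res. Inst. Math. Sci. 47 (2011), 825--885.

\bibitem[L1]{L1} G. Lusztig,
\emph{Quivers, perverse sheaves, and quantized enveloping algebras},
J. Amer. Math. Soc. 4 (1991), 365--421.

\bibitem[L2]{L2} G. Lusztig,
\emph{Affine quivers and canonical bases},
Publ. Math. IH\'ES 76 (1992), 111--163.

\bibitem[L3]{L3} G. Lusztig,
\emph{Introduction to quantum groups}, Birkh\"auser, 1993.

\bibitem[N]{N} H. Nakajima,
\emph{Crystal, canonical and PBW bases of quantum affine algebras},
in: Algebraic groups and homogeneous spaces, Tata Inst. Fund. Res., 2007.

\bibitem[Re]{Re} M. Reineke,
\emph{Quivers, desingularizations and canonical bases}, arXiv:math/0104284.

\bibitem[R1]{R1} C. M. Ringel,
\emph{Tame algebras and integral quadratic forms},
Lecture Notes in Math. 1099, Springer, 1984.

\bibitem[R2]{R2} C. M. Ringel,
\emph{The composition algebra of a cyclic quiver},
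Proc. London Math. Soc. 66 (1993), 507--537.

\bibitem[R3]{R3} C. M. Ringel,
\emph{The preprojective algebra of a tame quiver: the irreducible components of
the module varieties}, Contemp. Math. 229 (1998).

\bibitem[S]{S} O. Schiffmann,
\emph{Lectures on canonical and crystal bases of Hall algebras},
arXiv:0910.4460.

\bibitem[SZ]{SZ} T. Shoji and Z. Zhou,
\emph{Monomial bases and canonical bases for quantum affine algebras},
arXiv:2605.14247.

\bibitem[WX]{WX} Y. Wu and J. Xiao,
\emph{On Lusztig sheaves for tame quivers}, arXiv:2610.29750.

\bibitem[XXZ]{XXZ} J. Xiao, H. Xu and M. Zhao,
\emph{Tame quivers and affine bases I: a Hall algebra approach to the canonical
bases}, arXiv:2107.03095.

\end{thebibliography}

\end{document}
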